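# Fast localized structures under strong delayed feedback: speed limit, velocity law and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study localized structures (LSs) driven by delayed feedback in the generalized Swift–Hohenberg equation for a broad area VCSEL. The known velocity formula treats a moving LS as an undeformed stationary one, and predicts a maximal velocity proportional to the feedback strength $\eta$. We prove instead a speed limit proportional to $\sqrt\eta$, valid at every delay, and construct LSs that attain it as $\eta\to\infty$. Their deformation is of order one, and we obtain the resulting nonlinear velocity law. We then prove criteria for nonlinear stability, for the variational equation in one and two dimensions and for the nonvariational equation in one dimension. In the variational case, every nondegenerate stable symmetric LS gives rise to stable LSs of arbitrarily large speed. In one dimension, stable motion persists beyond the fold at which the stationary LS disappears.

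## 1 Introduction

Driven optical resonators can confine light to isolated spots on a uniform background. These LSs, or cavity solitons, have been observed in vertical-cavity surface-emitting lasers (VCSELs) [1], and their motion has been used to build optical delay lines [2]. It is therefore of interest to know how fast they can travel while remaining stable.

Tlidi, Vladimirov, Pieroux and Turaev found that feedback of strength $\eta$ and delay $\tau$ sets an LS in motion when $\eta\tau>1$ [3]. Their formula $v=(Q/\tau)\sqrt{\eta\tau-1}$ was carried over to the nonvariational VCSEL equation in [4, 5]. The chapter [5] infers from it a maximal velocity $Q\eta/2$, reached at $\eta\tau=2$. Gurevich and Friedrich derived the normal form of the drift and the stability boundaries of the resting state [6]. At short delays their simulations show strongly deformed structures, which the normal form does not describe. Other studies treat the feedback phase and the carriers [7], fronts under weak feedback with long delay [8], zigzagging [9], pinning [10] and chemical systems [11]. To our knowledge, no existence or stability theory is available for a moving LS whose profile is changed by a finite amount by the feedback.

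In this paper we give such a theory for strong feedback. In this limit the delay acts as an inertia, as it does for the position in [6], and the whole field obeys a weakly perturbed wave equation. We keep the delay exactly in all proofs. Two classical ideas guide the construction: travelling waves of beam equations solve stationary equations of Swift–Hohenberg type [12], and a balance of weak gain and loss selects the speed of a soliton [13].

Sec. 2 introduces the model and Sec. 3 the stationary profiles. The speed limit and the velocity law are derived in Sec. 4, and stability is treated in Sec. 5. We conclude in Sec. 6.

## 2 Order parameter equation

We consider, on $\mathbb R^n$ with $n=1$ or $2$,

$$\partial_tu=y-u(p+u^2)+(d-b_1u)\nabla^2u-b_2|\nabla u|^2-a\nabla^4u+\eta\,[u(t)-u(t-\tau)],\tag{1}$$

with $a,\eta,\tau>0$. The feedback is written in the difference form of [6], for which the threshold is $\eta\tau=1$. The VCSEL equation of [4, 5] has $b_1=5/2$ and $b_2=2$, while the equation of [3, 6] has $b_1=b_2=0$. We call (1) *variational* when $b:=b_2-b_1/2$ vanishes, since the part without feedback is then a gradient.

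From now on $u$ is measured from a homogeneous steady state $u_s$, and $F(u)$ denotes the right-hand side without feedback. The symbol of $-F'(0)$ is

$$\omega^2(k)=p+3u_s^2+(d-b_1u_s)|k|^2+a|k|^4 ,$$

and we assume $\omega_0^2:=\min\omega^2>0$. The growth rates of the background solve $\lambda+\omega^2(k)=\eta(1-e^{-\lambda\tau})$. By Hayes' theorem [14], they all have negative real part if and only if

$$\eta\tau\le1\quad\text{or}\quad\eta(1-\cos\theta)<\omega_0^2,\qquad\text{where }\operatorname{sinc}\theta:=\frac{\sin\theta}\theta=\frac1{\eta\tau},\ \ 0<\theta<\pi .\tag{2}$$

If the second inequality is reversed, the background is unstable. At $\eta\tau=2$ this happens as soon as $\eta>0.76\,\omega_0^2$.

We introduce

$$\epsilon=\sqrt{2/\eta},\qquad\delta=3(\eta-1/\tau).$$

In the time $T=\epsilon t/\tau$, Eq. (1) is exactly $h(\partial_T)u=F(u)$, with

$$h(z)=\frac2{\epsilon^2}\left(e^{-\epsilon z}-1+\epsilon z\right)-\frac{\epsilon\delta}3z=z^2-\frac\epsilon3(z^3+\delta z)+O(\epsilon^2z^4).\tag{3}$$

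As $\eta\to\infty$, condition (2) becomes $\delta<\omega_0^2$. Bounded values of $\delta$ thus cover every delay above threshold at which strong feedback leaves the background stable.

We write $\partial=\partial/\partial x_1$ and $T_s=e^{s\partial}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$, and a hat denotes the unitary Fourier transform. Constants $C$ do not depend on $\epsilon$.

## 3 Stationary localized structures

For $c\ge0$, let $U_c\in H^4$ be a nonzero solution, even in each coordinate, of

$$F(U_c)=c^2\partial^2U_c .\tag{4}$$

For $c=0$ this is a stationary LS. In one dimension, $U_c$ is a stationary LS of (1) with $d$ replaced by $d-c^2$, so the snaking branches of [4, 5] supply such solutions. We assume:

- **(H1)** $\omega(k)>c|k_1|$ for all $k$.
- **(H2)** The kernel of $L_c=c^2\partial^2-F'(U_c)$ is spanned by the translation modes $\partial_{x_i}U_c$, and $\partial U_c$ is not in the range of $L_c$.

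For $c=0$ these are the usual nondegeneracy assumptions of drift theory. Spectral conditions of this kind are accessible to computer-assisted proof [15].

By (H1), $L_c$ is Fredholm of index zero, and $U_c$ decays exponentially with all its derivatives. By (H2), $L_c$ is invertible on even functions. Hence $U_c$ continues smoothly in $c^2$, and both hypotheses persist.

Let $\psi$ be the adjoint null vector that is even in $x_2$, normalized by $\langle\psi,\partial U_c\rangle=1$. It is odd in $x_1$. With a dot for $d/dc$, define

$$K(c)=-\langle\psi,\partial^3U_c\rangle,\qquad\delta_0(c)=c^2K(c),\qquad m=1+2c\langle\psi,\partial\dot U_c\rangle .$$

In the variational case $\psi$ is proportional to $\partial U_c$, and $K=\|\partial^2U_c\|^2/\|\partial U_c\|^2$. The number $m$ is then the normalized derivative of the momentum $c\|\partial U_c\|^2$, familiar from [16].

## 4 Moving localized structures

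A moving LS $u=U(x-vte_1)$, with $v>0$ and $0\ne U\in H^4$, satisfies

$$F(U)+v\,\partial U=\eta\,(T_sU-U),\qquad s=v\tau .\tag{5}$$

### 4.1 Speed limit

**Result 1.** *For all $\eta$ and $\tau$, every moving LS obeys*

$$v\,\|\partial U\|\le\sqrt{-2\eta\langle F(U),U\rangle}+|b|\,\|\nabla U\|_{L^4}^2 .\tag{6}$$

*If $b=0$, then $\eta\tau>1$. If in addition the background is stable, then*

$$v\le\omega_0\,\ell\,\sqrt{2\eta},\qquad\ell=\|U\|/\|\partial U\| .\tag{7}$$

*Proof.* Multiplying (5) by $U$ and by $\partial U$ gives

$$\langle F(U),U\rangle=-\tfrac\eta2\|T_sU-U\|^2,\qquad v\|\partial U\|^2=\eta\langle T_sU-U,\partial U\rangle+b\!\int|\nabla U|^2\partial U\,dx .$$

The Cauchy–Schwarz inequality yields (6).

For $b=0$ the second identity reads $(\eta\tau)^{-1}=\int\operatorname{sinc}(k_1s)\,d\nu$, where $d\nu=k_1^2|\hat U|^2dk/\|\partial U\|^2$ is a probability measure. Hence $\eta\tau>1$. Now $\operatorname{sinc}^2x\le(1+x^2/3)^{-1}$, and $(1+k_1^2s^2/3)^{-1}$ is a concave function of $k_1^{-2}$, whose mean is $\ell^2$. Jensen's inequality gives $(\eta\tau)^{-2}\le\ell^2/(\ell^2+s^2/3)$, that is,

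$$v^2\le3\ell^2\eta^2(1-\operatorname{sinc}^2\theta).$$

Finally, $3(1-\operatorname{sinc}^2\theta)\le2(1-\cos\theta)$. This is obvious for $\theta\ge2\pi/3$. For smaller $\theta$, the left side is at most $\theta^2-2\theta^4/15+\theta^6/105$, which is at most $\theta^2-\theta^4/12\le2(1-\cos\theta)$. Condition (2) now gives (7). ∎

A velocity proportional to $\eta$ is therefore impossible at large $\eta$ for profiles that stay in a compact subset of $H^4\setminus\{0\}$.

### 4.2 Velocity law

**Result 2.** *Let $U_{c_0}$ satisfy (H1) and (H2). For every $c>0$ near $c_0$, and every $\eta$ for which $s=c\epsilon$ is small enough, there is a delay at which (1) has a moving LS with $v\tau=s$ and $U=U_c+O(s)$. Its velocity satisfies*

$$1-\frac1{\eta\tau}=\frac{v^2\tau^2}6\left[K(c)+O(s^2)\right],\qquad c^2=\tfrac12\eta\tau^2v^2 .\tag{8}$$

*In particular, at fixed $c$ and as $\eta\to\infty$,*

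$$\delta=\delta_0(c)+O(\eta^{-1}),\qquad v=c\sqrt{2\eta}\,\left[1+O(\eta^{-1})\right].$$

*Proof.* Let $J(z)=2\int_0^1(1-r)e^{rz}dr=1+z/3+\dots$ Then (5) is equivalent to

$$c^2\partial^2J(s\partial)U+\beta\,\partial U-F(U)=0,\qquad\beta=\eta s-v=s\delta/3 .\tag{9}$$

The left side is a $C^1$ function of $(U,\beta,c^2,s)$ with values in $L^2$, including at $s=0$. We take $U$ even in $x_2$ and orthogonal to the vector $\psi$ belonging to $c_0$. At $(U_{c_0},0,c_0^2,0)$, the derivative with respect to $(U,\beta)$ is $(\phi,\beta)\mapsto L_{c_0}\phi+\beta\,\partial U_{c_0}$. It is invertible by (H2), so the implicit function theorem gives a locally unique solution $(U,\beta)$.

The same argument applies in Sobolev spaces of any order with a small exponential weight. Differentiating (9) repeatedly then shows that the solution is smooth in $(c^2,s)$ and uniformly exponentially localized.

The reflection $x_1\to-x_1$ changes the signs of $s$ and $\beta$. By uniqueness, $\beta$ is odd in $s$, and $U=U_c$ at $s=0$. Differentiating (9) in $s$ at $s=0$ and projecting on $\psi$ gives $\partial_s\beta=c^2K/3$. When $c_0=0$, uniqueness also gives $\beta=0$ at $c=0$. Thus $\delta=3\beta/s=c^2[K(c)+O(s^2)]$. Setting $1/\tau=\eta-\delta/3$ and $v=s/\tau$ proves (8). ∎

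Where $\dot\delta_0\neq0$, this relation can be inverted to give $c$ for prescribed $\eta$ and $\tau$.

Letting $c\to0$ in (8) recovers the formula of [3, 6], with $Q^2=6/K(0)$. For $b\ne0$ this coefficient involves the adjoint mode, as in [7], and not the ratio of norms used in [5]. At finite $c$, the factor $Q$ itself depends on the velocity through the deformed profile.

These LSs attain the speed limit. Indeed, (4) gives $-\langle F(U_c),U_c\rangle=c^2\|\partial U_c\|^2$, so the ratio of the two sides of (6) tends to one as $\eta\to\infty$.

## 5 Stability of moving localized structures

### 5.1 Stability criteria

We fix $c>0$ and let $\epsilon\to0$. A perturbation $e^{\epsilon\Lambda t/\tau}\phi(x-vte_1)$ solves

$$\mathcal M(\Lambda)\phi:=\left[h(\Lambda-c\partial)-F'(U)\right]\phi=0 .\tag{10}$$

On bounded sets of $\Lambda$, the operator $\mathcal M:H^4\to L^2$ is $C^1$ in $\epsilon$ and converges in norm to

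$$\mathcal M_0(\Lambda)=\Lambda^2-2c\Lambda\partial+L_c .$$

We call the LS *stable* if every solution starting close to it in $C([-\tau,0];H^2)$ converges exponentially to a translated and rotated copy of it. The neighbourhood and the rate may depend on $\eta$. We call it *unstable* if (10) has spectrum in $\operatorname{Re}\Lambda>0$.

An *internal mode* is a pair $\Omega>0$, $0\ne\phi\in H^4$ with $\mathcal M_0(i\Omega)\phi=0$. It is *isolated* if $i\Omega$ lies outside the essential spectrum. Set

$$\Gamma(\phi)=\int w\,(w^2-\delta_0)\,|\hat\phi|^2dk,\qquad w=\Omega-ck_1 .$$

**Result 3 (variational equation, $n=1,2$).** *Let $b=0$ and $L_c\ge0$. The LS of Result 2 is stable for all large $\eta$ if*

1. $\delta_0<\omega_0^2$;
2. $\dot\delta_0>0$;
3. $\Gamma>0$ *for every internal mode.*

*It is unstable for all large $\eta$ if inequality 1 or 2 is reversed, or if $\Gamma<0$ for a simple isolated internal mode.*

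The nonvariational case needs two more definitions. For a simple isolated eigenvalue $i\Omega$ of $\mathcal M_0$, with eigenfunction $\phi$ and adjoint eigenfunction $\chi$, let

$$\Lambda_1=\frac{\left\langle\chi,\left[\tfrac13(z^3+\delta_0z)+F''(U_c)U_1\right]\phi\right\rangle}{2\langle\chi,z\phi\rangle},\qquad z=i\Omega-c\partial .\tag{11}$$

Here $U_1=\partial_\epsilon U|_{\epsilon=0}$ solves $L_cU_1=-\frac c3(c^2\partial^3+\delta_0\partial)U_c$.

Next, let $n=1$ and $P_0(\Lambda,k)=(\Lambda-ick)^2+\omega^2(k)$. For $\operatorname{Re}\Lambda>0$ this quartic in $k$ has no real root and has two roots in each half-plane. Let $q^\pm(\Lambda,k)$ be the monic quadratics whose roots are those with $\pm\operatorname{Im}k>0$, extended by continuity to $\operatorname{Re}\Lambda=0$. We call $\Lambda$, with $\operatorname{Re}\Lambda\ge0$, *singular* if $\mathcal M_0(\Lambda)\phi=0$ has a nonzero solution for which $q^\pm(\Lambda,-i\partial)\phi$ decays exponentially as $x\to\pm\infty$. These points are the zeros of the Evans function [17] of an ordinary differential equation that does not involve $\eta$.

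**Result 4 (any $b$, $n=1$).** *The LS of Result 2 is stable for all large $\eta$ if*

1. $\delta_0<\omega_0^2$;
2. $m\dot\delta_0>0$;
3. *every nonzero singular point is a simple isolated imaginary eigenvalue with $\operatorname{Re}\Lambda_1<0$.*

*It is unstable for all large $\eta$ if inequality 1 or 2 is reversed, if some $\operatorname{Re}\Lambda_1>0$, or if $\mathcal M_0$ has an eigenvalue with positive real part.*

Secs. 5.2–5.5 prove these two results.

### 5.2 Background and isolated eigenvalues

Write $\mathcal M(\Lambda)=P(\Lambda,-i\nabla)+V$, where

$$P(\Lambda,k)=h(\Lambda-ick_1)+\omega^2(k),\qquad V=F'(0)-F'(U).$$

The operator $V$ has order two, with coefficients $O(e^{-\gamma|x|})$ for some $\gamma>0$, uniformly in $\epsilon$. It is therefore compact from $H^4$ to $L^2$.

If $\delta_0>\omega_0^2$, the essential spectrum is unstable by (2). If $\delta_0<\omega_0^2$, then $P\ne0$ for real $k$ and $\operatorname{Re}\Lambda\ge0$. In that case $\mathcal M$ is Fredholm of index zero on this half-plane, and only eigenvalues remain to be studied.

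**Eigenvalues near zero.** On functions even in $x_2$, the bordered problem

$$\mathcal M(\Lambda)\phi=\mathcal E(\Lambda)\,\partial U,\qquad\langle\psi,\phi-\partial U\rangle=0$$

has a unique analytic solution $(\phi,\mathcal E)$ for small $\Lambda$ and $\epsilon$. The zeros of $\mathcal E$ are the eigenvalues, counted with multiplicity, and $\mathcal E(0)=0$.

At $\epsilon=0$, the identity $L_c\dot U_c=-2c\,\partial^2U_c$ gives $\phi=\partial U_c-\Lambda\dot U_c+\dots$ and $\mathcal E=m\Lambda^2+O(\Lambda^3)$. For $\epsilon>0$, we differentiate the bordered problem in $\Lambda$, and the profile equation $h(-c\partial)U=F(U)$ in $c$:

$$\mathcal M(0)\phi'+h'(-c\partial)\partial U=\mathcal E'(0)\,\partial U,\qquad\mathcal M(0)\dot U-h'(-c\partial)\partial U=-\tfrac13\epsilon c\,\dot\delta\,\partial U .$$

We add these equations. Since $\partial U$ is not in the range of $\mathcal M(0)$, we obtain $\mathcal E'(0)=\epsilon c\dot\delta/3$. For $m\dot\delta_0\neq0$, the only other eigenvalue near zero is therefore

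$$\Lambda_d=-\frac{\epsilon c\,\dot\delta_0}{3m}\,[1+o(1)].\tag{12}$$

Under the assumptions of Result 3, the same expansion about $e_i=\partial_{x_i}U_c$ gives $\mathcal E=m_i\Lambda^2+O(\Lambda^3)$ at $\epsilon=0$, with

$$m_i=1+4c^2\langle\partial e_i,L_c^{-1}\partial e_i\rangle/\|e_i\|^2>0 .$$

In particular $m=m_1>0$. For $n=2$, there are exactly two eigenvalues near zero on functions odd in $x_2$. Both vanish, because rotating the LS produces the solution $(\xi_1\partial_{\xi_2}-\xi_2\partial_{\xi_1})U+vt\,\partial_{\xi_2}U$ of the linearized equation, where $\xi=x-vte_1$. Zero thus has total multiplicity $2n-1$.

**Other isolated eigenvalues.** Eigenvalues of $\mathcal M_0$ in $\operatorname{Re}\Lambda>0$ persist for small $\epsilon$. By (3), a simple isolated eigenvalue $i\Omega$ moves to $i\Omega+\epsilon\Lambda_1+o(\epsilon)$.

In the setting of Result 3 we have $\chi=\phi$, and $F''(U_c)U_1$ is self-adjoint. Hence $\operatorname{Re}\Lambda_1=-\Gamma/(6\int w|\hat\phi|^2dk)$. The integral is positive by (16) below.

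This proves all the instability statements. For stability we argue by contradiction. Suppose that nonzero eigenvalues $\Lambda_j$ with $\operatorname{Re}\Lambda_j\ge0$ exist along a sequence $\epsilon_j\to0$. By (12), they stay away from zero.

### 5.3 Variational equation

Write $\Lambda_j=\sigma+i\Omega$, with $\Omega\ge0$ by complex conjugation, and normalize $\|\phi_j\|=1$. A bar denotes the mean with respect to $|\hat\phi_j|^2dk$. Since $F'(U)$ is self-adjoint, (10) implies

$$\overline{\operatorname{Re}h(\sigma+iw)}=\langle\phi_j,F'(U)\phi_j\rangle,\qquad\overline{\operatorname{Im}h(\sigma+iw)}=0 .$$

We have $\operatorname{Re}h(\sigma+iw)\ge h(\sigma)-w^2\ge\sigma-C-w^2$. Gårding's inequality gives $-\langle\phi_j,F'(U)\phi_j\rangle\ge\frac a2\overline{|k|^4}-C$. Hence

$$\sigma+\overline{|k|^4}\le C(1+\Omega^2).\tag{13}$$

With $\rho=e^{-\epsilon\sigma}\in(0,1]$ and $f(w)=2\epsilon^{-2}(\epsilon w-\sin\epsilon w)$, we also have the identity

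$$\operatorname{Im}h(\sigma+iw)=(1-\rho)\Big(\frac2\epsilon-\frac{\epsilon\delta}3\Big)w+\rho\Big(f(w)-\frac{\epsilon\delta}3w\Big).\tag{14}$$

Its mean vanishes. We therefore reach a contradiction once we show, along a subsequence, that

$$\bar w>0\qquad\text{and}\qquad\overline{f(w)}>\epsilon\delta\,\bar w/3 .\tag{15}$$

**Unbounded frequencies.** Suppose $\Omega\to\infty$. By (13), $\bar w=\Omega+O(\Omega^{1/2})$. Let $A=\min(\epsilon\Omega^2,1/\epsilon)$, so that $f(\Omega)\ge\Omega A/C$. Since $0\le f'(w)\le\min(\epsilon w^2,4/\epsilon)$, estimate (13) gives $|\overline{f(w)}-f(\Omega)|\le C\Omega^{1/2}A$. As $\epsilon/A\to0$, (15) follows.

**Bounded frequencies.** By (13), we may now assume $\Lambda_j\to\Lambda_*\ne0$. Eqs. (13) and (10) bound $\phi_j$ in $H^4$, so $\mathcal M_0(\Lambda_*)\phi_j\to0$ in $L^2$. Taking the scalar product with $\phi_j$ gives

$$\Lambda_*-2ic\,\overline{k_1}+\langle\phi_j,L_c\phi_j\rangle/\Lambda_*\to0 .$$

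Because $L_c\ge0$, the real part forces $\Lambda_*=i\Omega_*$ with $\Omega_*>0$. The imaginary part then gives

$$\liminf\bar w\ge\Omega_*/2>0 .\tag{16}$$

The same computation applies to an internal mode.

Since $|f(w)-\epsilon w^3/3|\le C\epsilon^2w^4$, the second inequality in (15) holds if $\liminf\Gamma(\phi_j)>0$, where $\Gamma$ is taken at the frequency $\Omega_*$. Along a subsequence, write $\phi_j=\phi+r_j$ with $r_j\rightharpoonup0$ in $H^4$. Then $\phi$ is zero or an internal mode. Compactness of $V$ gives $(\omega^2-w^2)\hat r_j\to0$ in $L^2$.

By (H1), $\omega+w=\Omega_*+\omega-ck_1\ge(1+|k|^2)/C$. Consequently

$$|w(w^2-\delta_0)-\omega(\omega^2-\delta_0)|\le C\,|\omega^2-w^2|\,(1+|k|^2),$$

and we may replace $w$ by $\omega$ in $\Gamma(r_j)$ with an error $o(1)$. Cross terms vanish by weak convergence, so

$$\liminf\Gamma(\phi_j)\ge\Gamma(\phi)+\omega_0(\omega_0^2-\delta_0)(1-\|\phi\|^2).$$

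The right side is positive by conditions 1 and 3. This proves (15) and gives the contradiction.

### 5.4 Nonvariational equation

We show that the $\Lambda_j$ are bounded and that each of their limit points is singular. Condition 3 and Sec. 5.2 then give the contradiction.

**Unbounded eigenvalues.** Suppose $|\Lambda|=|\Lambda_j|\to\infty$, and put $\zeta=h(\Lambda)$ and $R=|\zeta|^{1/4}$. The only zero of $e^{-z}-1+z$ in $\operatorname{Re}z\ge0$ is the double zero at the origin. Hence

$$|\zeta|\ge|\Lambda|\min(|\Lambda|,1/\epsilon)/C,\qquad|h'(\Lambda)|\le C\min(|\Lambda|,1/\epsilon).$$

Thus $R\to\infty$ and $|h'(\Lambda)|\le CR^2$.

Fix a number $N$. In the strip $|\operatorname{Im}k|\le13N$ we have $|h''(\Lambda-ick)|\le4$ for small $\epsilon$. Let $r(k)$ be the distance from $k$ to the nearest root of $ak^4+\zeta$. In the strip, with $C$ independent of $N$,

$$|P-ak^4-\zeta|\le C(R+|k|)^3,\qquad|ak^4+\zeta|\ge(R+|k|)^3\,r(k)/C .$$

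Choose $N$ large. Outside the four discs $r(k)<N$, the function $P$ obeys the second bound with a larger constant. By Rouché's theorem and Cauchy's estimate, each disc that meets $|\operatorname{Im}k|\le10N$ contains one zero of $P$, at which $|\partial_kP|\ge R^3/C$. There is a $Y\in[N,10N]$ such that the lines $\operatorname{Im}k=\pm Y$ miss the discs.

Let $G(x)=(2\pi)^{-1}\int e^{ikx}P^{-1}dk$, and shift the contour to $\operatorname{Im}k=\pm Y$ for $\pm x\ge0$. In $\partial^iG$ with $i\le2$, the residues contribute $O(R^{i-3})$ and the line contributes $O(R^{i-3}\log R)$. Since $\phi_j=-G*V\phi_j$,

$$\|\phi_j\|_{C^2}\le CR^{-1}\log R\;\|V\phi_j\|_{L^1}\le CR^{-1}\log R\;\|\phi_j\|_{C^2}.$$

This is impossible for large $R$.

**Bounded eigenvalues.** Let $\Lambda_j\to\Lambda_*$. Choose $0<\alpha<\gamma/2$ smaller than $|\operatorname{Im}k|$ for every nonreal root of $P_0(\Lambda_*,\cdot)$. The function $P_j=P(\Lambda_j,\cdot)$ has four zeros converging to the roots of $P_0(\Lambda_*,\cdot)$, and no other zeros in $|\operatorname{Im}k|\le\alpha$.

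By condition 1, none of these zeros is real, and none crosses the real axis when $\Lambda_j$ is moved to $\Lambda_*+t$ with a small fixed $t>0$. The zeros in the two half-planes therefore define monic quadratics $q_j^\pm\to q^\pm(\Lambda_*,\cdot)$.

Normalize $\sum_{i\le2}\|e^{-\gamma|x|/2}\partial^i\phi_j\|=1$. The multiplier $q_j^\pm/P_j$ is analytic for $0\le\pm\operatorname{Im}k\le\alpha$. On the line $\operatorname{Im}k=\pm\alpha$ it is bounded by $C(1+|k|)^{-2}$. Shifting the contour in $P_j\hat\phi_j=-\widehat{V\phi_j}$ gives

$$\|e^{\pm\alpha x}q_j^\pm(-i\partial)\phi_j\|_{H^2}\le C\|e^{\pm\alpha x}V\phi_j\|\le C .\tag{17}$$

We regard (17) as a second-order equation for $\phi_j$ and integrate it from $x=0$ towards $\pm\infty$. Its homogeneous solutions grow at most linearly in that direction, uniformly in $j$. Hence $|\partial^i\phi_j|\le C(1+|x|)$ for $i\le3$.

A subsequence therefore converges in the normalizing norm to some $\phi\ne0$. The limit solves $\mathcal M_0(\Lambda_*)\phi=0$ and inherits (17). Thus $\Lambda_*$ is singular.

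### 5.5 Nonlinear stability

We have shown that zero is the only spectral point in $\operatorname{Re}\Lambda\ge0$, and that its multiplicity $2n-1$ equals the dimension of the group of Euclidean motions. The remaining argument is in the spirit of [18].

Fix $\eta$. The nonlinearity is smooth from $H^2$ to $L^2$. By the method of steps and [19], Eq. (1) defines a local semiflow $\Phi_t$ on $X=C([-\tau,0];H^2)$ that is smooth in the initial datum. Euclidean motions act isometrically on $X$ and commute with $\Phi_t$. The history $\mathcal U$ of the LS is a fixed point of $\Psi_t=T_{vt}\Phi_t$.

In the moving frame, the linearized equation consists of the generator of an analytic semigroup and a bounded delayed term. Its semigroup is therefore norm continuous for $t>\tau$ [20, Sec. VI.6]. Such a semigroup obeys the spectral mapping theorem, and its generator has bounded spectrum in every right half-plane.

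It follows that $X=X_0\oplus X_-$, where $X_0$ is the generalized kernel and $D\Psi_t(\mathcal U)$ decays exponentially on $X_-$. By the dimension count, $X_0$ is the tangent space to the group orbit of $\mathcal U$.

Choose $t_0$ so that $D\Psi_{t_0}(\mathcal U)$, composed with the projection on $X_-$, has norm at most $1/4$. The group orbit is smooth because $U$ is smooth and exponentially localized. Taylor's formula then gives, for small $\phi$,

$$\Psi_{t_0}(\mathcal U+\phi)=g\,(\mathcal U+\tilde\phi),\qquad\|\tilde\phi\|_X\le\tfrac12\|\phi\|_X ,$$

where the motion $g$ is within $O(\|\phi\|_X)$ of the identity.

Iteration produces remainders of size $O(2^{-i})$, and motions $g_i$ within $O(2^{-i})$ of the identity. The conjugates $T_{-ivt_0}\,g_i\,T_{ivt_0}$ are within $O(i2^{-i})$ of the identity, so their product converges exponentially to a motion $g_\infty$. The solution converges exponentially to the image of the travelling LS under $g_\infty$. This completes the proofs of Results 3 and 4. ∎

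### 5.6 Stable fast structures

Condition 3 of Result 3 has a simple sufficient form. Let $c\le1$, let the profiles range over a compact family, and suppose $L_c\ge\mu>0$ on the orthogonal complement of the translation modes. *Then condition 3 holds whenever $\mu>C_2c^2$, for a constant $C_2$ depending only on the family.*

To prove this, note that a normalized internal mode obeys (13). If $\Omega\ge C_1c$, expanding $w=\Omega-ck_1$ gives $\Gamma=\Omega^3[1+O(C_1^{-1/2})]$, which is positive for a large fixed $C_1$.

If instead $\Omega<C_1c$, split $\phi=\phi_0+\phi_1$ into its kernel component and the orthogonal part. We test the eigenvalue equation with each of them. Since $\langle\phi_0,\partial\phi_0\rangle=0$ by parity, we find $\phi_1\neq0$ and

$$\langle\phi_1,L_c\phi_1\rangle+\Omega^2\|\phi_0\|^2\le\Omega^2\|\phi_1\|^2+2c\Omega\|\partial\phi_1\|\,\|\phi_1\| .$$

By Gårding's inequality, the quotient $\kappa=\langle\phi_1,L_c\phi_1\rangle/\|\phi_1\|^2$ satisfies $\kappa\le\Omega^2+Cc\Omega\sqrt{1+\kappa}$. Hence $\mu\le\kappa\le C_2c^2$, which proves the claim.

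**Arbitrarily fast stable LSs.** Let $b=0$, and take any stationary LS as in Sec. 3 with $L_0\ge0$. As $c\to0$, the gap $\mu$ stays positive, $\delta_0\to0$, and $\dot\delta_0=2cK(0)+O(c^3)>0$. All three conditions therefore hold on an interval $0<c<c_*$ that does not depend on $\eta$. For each such $c$ and all large $\eta$, there is a stable LS with $v\sim c\sqrt{2\eta}$. The order $\sqrt\eta$ in Result 1 is thus attained by stable structures, in one and in two dimensions.

**Motion beyond a fold.** Let $b=0$ and $n=1$. Suppose that a branch of stable even LSs exists for $d<d_f$ and ends at a nondegenerate fold $d_f$, with a stable background and no neutral modes other than the fold and translation modes. Along the branch, the gap is of order $(d_f-d)^{1/2}$, and the $d$-derivative of the profile is of order $(d_f-d)^{-1/2}$.

Take $d=d_f+c^2/2$ with $c$ small, so that $U_c$ is the stationary LS at $d_f-c^2/2$. Then $\mu$ is of order $c\gg c^2$, $\delta_0=O(c^2)$, and $\dot\delta_0=2c[K+O(c)]>0$. Result 3 gives a stable moving LS at a value of $d$ where the stationary branch no longer exists.

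**The nonvariational equation.** Let $n=1$ and $K(0)>0$. Suppose that at $c=0$ all nonzero singular points are simple isolated imaginary eigenvalues. The argument of Sec. 5.4 applies unchanged along sequences with $c_j\to0$. For small $c$ and $\epsilon$, it confines possible unstable eigenvalues to small neighbourhoods of these points and of zero.

At $\epsilon=0$, the continued eigenvalues stay imaginary because of the symmetry $(\Lambda,x)\to(-\bar\Lambda,-x)$. As $c\to0$, Eq. (11) gives $\Lambda_1\to-\Omega^2/6$, while $m\to1$ and $\dot\delta_0>0$. Stable LSs with $v\sim c\sqrt{2\eta}$ thus exist for all small $c$, under a hypothesis on the stationary LS alone.

## 6 Conclusions and perspectives

We have shown that the speed of an LS under strong delayed feedback grows like $\sqrt\eta$, and not like $\eta$ as extrapolation from the drift threshold suggests. The bound (6) holds at every delay and is asymptotically attained. The velocity law (8) includes a finite deformation of the profile and reduces to the earlier formula at small speed. Nonlinear stability is decided, apart from borderline cases, by the background, the slope of the velocity law and the damping of the internal modes.

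The results concern the order parameter equation and take a nondegenerate stationary profile as given. We have not verified the spectral conditions of Result 4 for the parameter values used in [5]. For the nonvariational equation in two dimensions, we have proved existence, the velocity law and the speed limit, but not stability. That question remains open, as does the extension to the mean field model with carriers and an arbitrary feedback phase.
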